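\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{satz}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\SO}{\mathrm{SO}(n)}
\newcommand{\K}{\mathcal{K}^n}
\newcommand{\supp}{\mathrm{supp}\,}
\newenvironment{pf}[1][Proof]
 {\par\medskip\noindent{\it #1.}}{\hfill$\blacksquare$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf A Doubling Proof of the Blaschke--Santal\'o\\[0.1cm]
Inequalities for Minkowski Endomorphisms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\footnotesize\noindent{\bf Abstract.}
A short, self-contained proof is given of the theorem of Hofst\"atter and
Schuster that Euclidean balls maximize the volume product associated with any
monotone Minkowski endomorphism, together with the determination of all
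maximizers. Neither the classical Blaschke--Santal\'o inequality nor its
equality cases are assumed. What is needed of both comes from a single doubling
step, which forces an even maximizer to satisfy the parallelogram law. The same
argument yields the companion inequalities for log-concave functions.
\end{quote}

\section{Introduction}

The \emph{Blaschke--Santal\'o inequality} bounds the volume of a polar body in
terms of the volume of the body itself. If $K \subseteq \R^n$ is a convex body
with non-empty interior and centroid at the origin, then
\begin{equation}\label{BS}
|K||K^\circ| \le |B^n|^2,
\end{equation}
where $B^n$ is the Euclidean unit ball and
$K^\circ=\{y: x\cdot y\le 1 \text{ for all } x\in K\}$. Ellipsoids are the only
extremal bodies, as Saint-Raymond \cite{SR} showed for symmetric $K$ and Petty
\cite{Petty} in general.

Hofst\"atter and Schuster \cite{HS} derived from (\ref{BS}) a large family of
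isoperimetric inequalities, indexed by the following operators on the space
$\K$ of non-empty compact convex subsets of $\R^n$. As in \cite{HS}, we assume
$n\ge 3$.

\medskip
\noindent{\bf Definition.} \emph{A \emph{Minkowski endomorphism} is a
continuous map $\Phi:\K\to\K$ with
\[ \Phi(K+L)=\Phi K+\Phi L,\qquad \Phi(K+x)=\Phi K,\qquad
   \Phi(\vartheta K)=\vartheta\,\Phi K \]
for all $K,L\in\K$, $x\in\R^n$ and $\vartheta\in\SO$. It is \emph{monotone} if
it preserves inclusions and \emph{trivial} if its only value is $\{o\}$.}
\medskip

Two examples are $\Delta K=\frac12(K-K)$ and $K\mapsto\frac12w(K)B^n$, where
$w$ is the mean width. We write $\Phi^\circ K$ for $(\Phi K)^\circ$. The purpose
of this article is a simpler proof of the main theorem of \cite{HS}.

\begin{satz}\label{T1}
If $\Phi$ is a non-trivial monotone Minkowski endomorphism, then
\[ |K||\Phi^\circ K|\le |B^n||\Phi^\circ B^n| \]
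for every $K\in\K$ with non-empty interior. When $\Phi$ is a positive multiple
of $\Delta$, equality holds precisely for ellipsoids. For every other $\Phi$, it
holds precisely for Euclidean balls.
\end{satz}

The proof in \cite{HS} combines Kiderlen's classification \cite{Kid} of monotone
Minkowski endomorphisms, an application of Jensen's inequality inspired by
\cite{HabS}, and inequality (\ref{BS}) with its equality cases. The difficulty
lies in the last ingredient. It cannot be bypassed, since the case $\Phi=\Delta$
contains (\ref{BS}) for symmetric bodies and Saint-Raymond's theorem. The known
routes to it use symmetrization \cite{SR,MP,FM}, partial differential equations
\cite{Petty}, or, for the functional form \cite{Ball,AKM}, heat flow
\cite{NT1,CGNT} and stochastic calculus \cite{CFM}. The short proofs of Lehec
\cite{Leh1,Leh2} concern the inequality alone.

The proof below assumes none of these results. It also does without the
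Brunn--Minkowski and Pr\'ekopa--Leindler inequalities. Its tools are the
textbook facts listed in Section 2, and its mechanism is the following. If
$f(x)g(y)\le e^{-x\cdot y}$, then, up to a constant factor, the same relation
holds between the \emph{slices}
\[ u\mapsto f\Big(\frac{x+u}{\sqrt2}\Big)f\Big(\frac{x-u}{\sqrt2}\Big)
\qquad\text{and}\qquad
v\mapsto g\Big(\frac{y+v}{\sqrt2}\Big)g\Big(\frac{y-v}{\sqrt2}\Big). \]
Slices are always even, and this reduces the general inequality to the even
one. If $(f,g)$ is an even maximizer, then suitably matched slices are
maximizers too, and this gives the parallelogram law for $-\log(f/f(o))$. The
sharp constant and the maximizers are thus found at the same time.

Doubling is an old idea. It underlies Ball's convolution inequality in
Brascamp--Lieb theory and Lieb's proof \cite{Lieb} that Gaussian kernels have
only Gaussian maximizers. The closest earlier work is due to Nakamura and Tsuji
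\cite{NT2}, who applied it to inequalities of Santal\'o type, and to Courtade
and Wang \cite{CW}, who used the evenness of slices, in entropic form, to remove
symmetry assumptions; see also \cite{MNT} for doubling under a pointwise
hypothesis. These papers treat far more general inequalities. They reach the
Gaussians by regularizing the problem, iterating the doubling, and applying a
central limit theorem. What appears to be new here is inequality (\ref{key})
below, which identifies every even maximizer after one step and makes
regularization and iteration unnecessary.

The passage from $\Phi$ to (\ref{BS}) is a condensed form of the argument in
\cite{HS}. It needs only the elementary half of Kiderlen's theorem, which we
reprove, and it gives the second theorem of \cite{HS} along the way. That
theorem is stated in \cite{HS} with $z$ the Santal\'o point of $K$.

\begin{satz}\label{T2}
Let $\Phi$ be a monotone Minkowski endomorphism with $\Phi B^n=B^n$, let
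$K\in\K$, and let $z\in\mathrm{int}\,K$. Then
\[ |B^n|\Big(\frac{w(K)}{2}\Big)^{-n}\le|\Phi^\circ K|\le|(K-z)^\circ|. \]
The first inequality is an equality exactly when $\Phi K$ is a ball. The second
is an equality exactly when $K$ is a ball with center $z$, or $\Phi=\Delta$ and
$K$ is symmetric about $z$.
\end{satz}

The functional analogue of Theorem \ref{T1} needs little extra work. Fix
$\bar e\in\Sph$ and call a measure on $\Sph$ \emph{zonal} if it is invariant
under the rotations fixing $\bar e$. Each zonal probability measure $\mu$ with
centroid $o$ determines an \emph{Asplund endomorphism} $\Psi_\mu$ of log-concave
functions \cite{HS}. All we use about it is its defining formula, which in terms
of polar functions (see Section 2) reads
\begin{equation}\label{Psi}
(\Psi_\mu f)^\circ(r\vartheta\bar e)
=\exp\int_{\Sph}\log f^\circ(r\vartheta v)\,d\mu(v),
\qquad r>0,\ \vartheta\in\SO.
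\end{equation}
The only discrete such measure is
$\nu=\frac12(\delta_{\bar e}+\delta_{-\bar e})$.

\begin{satz}\label{T3}
Let $\mu$ be a zonal probability measure with centroid $o$. If $f$ is upper
semi-continuous and log-concave with $0<\int f<\infty$, then
\[ \int_{\R^n}f\,dx\int_{\R^n}(\Psi_\mu f)^\circ\,dx\le(2\pi)^n. \]
Equality holds exactly when $f(x)=c\,e^{-q(x-z)}$, where $c>0$, $z\in\R^n$, and
$q$ is a positive definite quadratic form which, for $\mu\ne\nu$, is a multiple
of $\|\cdot\|^2$.
\end{satz}

This is Theorem 4 of \cite{HS} with a small correction. For $\mu\neq\nu$, the
arXiv version lists only multiples of translates of the standard Gaussian, but
their dilates give equality as well. One integration along rays replaces the
study of the domain of $\log f^\circ$ by which the equality cases are obtained
there.

\section{Background material}

We collect here the standard facts used later. General references are the books
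of Schneider \cite{Sch} and Rockafellar \cite{Roc}.

The support function $h(K,u)=\max_{x\in K}x\cdot u$ is additive in $K$, and
$K\subseteq L$ is equivalent to $h(K,\cdot)\le h(L,\cdot)$. Differences of
support functions are dense in $C(\Sph)$. Let $d\vartheta$ be the Haar
probability measure on $\SO$. For each fixed $v\in\Sph$, the point $\vartheta v$
is uniformly distributed on $\Sph$. Hence, if $o\in\mathrm{int}\,K$,
\begin{equation}\label{polar}
\frac{|K^\circ|}{|B^n|}=\int_{\SO}h(K,\vartheta v)^{-n}\,d\vartheta,
\qquad \frac{w(K)}2=\int_{\SO}h(K,\vartheta v)\,d\vartheta.
\end{equation}
By \emph{John's theorem}, every $L\in\K$ with non-empty interior has an affine
image $L'$ with $B^n\subseteq L'\subseteq nB^n$, and a linear image suffices
when $L=-L$.

A function $f:\R^n\to[0,\infty)$ is \emph{log-concave} if $-\log f$ is convex.
In that case $\{f>0\}$ is convex and $f$ is continuous off the boundary of this
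set. The \emph{polar function} of any $f:\R^n\to[0,\infty)$, $f\not\equiv0$, is
\[ f^\circ(y)=\inf\{e^{-x\cdot y}/f(x): f(x)>0\}. \]
It is log-concave and upper semi-continuous, and it is the largest $g$ with
$f(x)g(y)\le e^{-x\cdot y}$ for all $x,y$. For Theorem \ref{T3} we also recall
that an upper semi-continuous log-concave $f$ with $0<\int f<\infty$ decays
exponentially, has its centroid in $\mathrm{int}\,\{f>0\}$, and satisfies
$f^{\circ\circ}=f$.

Two finite convex functions on $\R^n$ that have a common subgradient at every
point differ by a constant. Indeed, their restrictions to any line are locally
Lipschitz and have the same derivative almost everywhere. Finally, by the
\emph{Jordan--von Neumann theorem} \cite{JvN}, a continuous $q:\R^n\to\R$ is a
quadratic form if it satisfies the parallelogram law
\begin{equation}\label{par}
q(a+b)+q(a-b)=2q(a)+2q(b),\qquad a,b\in\R^n.
\end{equation}

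\section{Minkowski endomorphisms}

This section contains the two facts about endomorphisms that we need. The first
is the elementary half of Kiderlen's theorem \cite{Kid}.

\begin{lem}\label{rep}
For every monotone Minkowski endomorphism $\Phi$ there is a finite non-negative
zonal measure $\mu$ with $\int v\,d\mu(v)=o$ such that
\begin{equation}\label{conv}
h(\Phi K,\vartheta\bar e)=\int_{\Sph}h(K,\vartheta v)\,d\mu(v),
\qquad K\in\K,\ \vartheta\in\SO.
\end{equation}
\end{lem}

\begin{pf}
Put $\ell(h(K,\cdot)-h(L,\cdot))=h(\Phi K,\bar e)-h(\Phi L,\bar e)$. Since
$K+L'\subseteq K'+L$ implies $\Phi K+\Phi L'\subseteq\Phi K'+\Phi L$, the
functional $\ell$ is well defined and monotone. It is also additive, so
$|\ell(h)|\le\ell(1)\|h\|_\infty$ and $\ell$ extends to a positive linear
functional on $C(\Sph)$. Let $\mu$ be the measure representing it. Additivity
gives $\Phi\{o\}=\{o\}$, so $\ell(h(\vartheta^{-1}K,\cdot))$ equals the left side
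of (\ref{conv}), which proves that formula. Taking $\vartheta\bar e=\bar e$ in
it shows that $\mu$ is zonal, and taking $K=\{x\}$ shows that
$\int x\cdot v\,d\mu(v)=0$.
\end{pf}

Note that $\Phi B^n=\mu(\Sph)B^n$, and that $\mu=\nu$ exactly when
$\Phi=\Delta$. The second fact is a form of the overlapping subspheres argument
in \cite{HS}.

\begin{lem}\label{rigid}
Let $\mu$ be a zonal probability measure with centroid $o$ and let
$h\in C(\Sph)$. Suppose that $v\mapsto h(\vartheta v)$ is constant on $\supp\mu$
for each $\vartheta\in\SO$. Then $h$ is even if $\mu=\nu$, and constant
otherwise.
\end{lem}

\begin{pf}
The case $\mu=\nu$ is clear. Otherwise $\supp\mu$ contains a point other than
$\pm\bar e$, hence a subsphere of positive dimension, hence two points with
inner product $t\in(-1,1)$. As $n\ge3$, the group $\SO$ is transitive on such
pairs, so $h(a)=h(c)$ whenever $a\cdot c=t$. Now let $a,b\in\Sph$ with
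$a\cdot b>2t^2-1$. The vector $t(a+b)/(1+a\cdot b)$ has length less than $1$.
Adding a vector orthogonal to $a$ and $b$, we obtain $c\in\Sph$ with
$a\cdot c=b\cdot c=t$. Thus $h(a)=h(b)$. So $h$ is locally constant, and
therefore constant.
\end{pf}

\section{Dual pairs}

We now come to the core of the proof, the doubling argument.

\medskip
\noindent{\bf Definition.} \emph{A \emph{dual pair} $(f,g)$ consists of upper
semi-continuous functions $f,g:\R^n\to[0,\infty)$, each bounded below by a
positive constant near $o$, with
\begin{equation}\label{dual}
f(x)g(y)\le e^{-x\cdot y},\qquad x,y\in\R^n.
\end{equation}
The pair is called even, or log-concave, if both functions are.}
\medskip

If $f\ge c>0$ on the ball $x+rB^n$, then (\ref{dual}) gives
\begin{equation}\label{decay}
e^{x\cdot y}g(y)\le c^{-1}e^{-r\|y\|},\qquad y\in\R^n.
\end{equation}
In particular, both members of a dual pair decay exponentially. Replacing $g$ by
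$f^\circ\ge g$, or $f$ by $g^\circ\ge f$, gives a dual pair again. Doing one
after the other, we can enlarge any dual pair to a log-concave one, and evenness
is preserved. Put
\[ P(f,g)=\inf_{z\in\R^n}\int_{\R^n}e^{z\cdot x}f(x)\,dx
   \ \int_{\R^n}g(y)\,dy. \]
If $f$ has centroid $o$, then $P(f,g)=\int f\int g$, because $e^t\ge1+t$. Let
$M$ be the supremum of $P$ over all dual pairs and $M_e$ its supremum over the
even ones, so that $M\ge M_e>0$. An \emph{extremal pair} is an even dual pair
with $P(f,g)=M_e$.

\begin{lem}\label{exist}
The constant $M$ is finite, and an extremal pair exists.
\end{lem}

\begin{pf}
Let $(f,g)$ be a log-concave dual pair. For $c>0$ and $A\in\mathrm{GL}(n)$, both
(\ref{dual}) and $P$ are preserved on passing to $(f/c,cg)$, to
$(f\circ A^{-\mathrm T},g\circ A)$, or to $(e^{z\cdot x}f(x),g(y+z))$. By John's
theorem, we may therefore assume that
\[ \max g=g(y_0)=1,\qquad B^n\subseteq\{g\ge1/e\}\subseteq nB^n. \]
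Then we replace $f$ by $g^\circ$. An even pair stays even in this process. If
$g(y)=e^{1-t}$, then $t\geq 1$ and, by log-concavity, $y_0+(y-y_0)/t$ lies in
$\{g\ge1/e\}$. Hence $\|y\|\le n+2nt$, and so $g(y)\le e^{2-\|y\|/2n}$. This
bound gives $f=g^\circ\ge e^{-2}$ on $\frac1{2n}B^n$, while $g\geq 1/e$ on $B^n$
gives $f(x)\le e^{1-\|x\|}$. Altogether,
\begin{equation}\label{bounds}
e^{-2}\,\mathbf 1_{\frac1{2n}B^n}\ \le\ f,\,g\ \le\ e^{2-\|\cdot\|/2n}.
\end{equation}
Thus $M<\infty$, and there are even dual pairs $(f_k,g_k)$ satisfying
(\ref{bounds}) with $P(f_k,g_k)\to M_e$.

After passing to a subsequence, $\sup_Uf_k$ and $\sup_Ug_k$ converge, say to
$\alpha(U)$ and $\beta(U)$, for every open ball $U$ with rational center and
radius. The functions $f(x)=\inf_{U\ni x}\alpha(U)$ and
$g(y)=\inf_{V\ni y}\beta(V)$ are even and upper semi-continuous, with
$f\ge\limsup f_k$ and $g\ge\limsup g_k$. They form a dual pair, since
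$\alpha(U)\beta(V)\le\sup_{U\times V}e^{-x\cdot y}$. By (\ref{bounds}) and
Fatou's lemma, $P(f,g)\ge M_e$.
\end{pf}

\begin{lem}\label{self}
Every extremal pair $(f,g)$ satisfies $f=g^\circ$ and $g=f^\circ$.
\end{lem}

\begin{pf}
Since $f\le g^\circ$ and $(g^\circ,g)$ is an even dual pair, $f=g^\circ$ almost
everywhere. Let $g^\circ\ge c>0$ on $rB^n$ and fix $x\in\R^n$. For $0<t<1$, the
ball $tx+(1-t)rB^n$ contains a point $x_t$ with
$f(x_t)=g^\circ(x_t)\ge c^{1-t}g^\circ(x)^t$. Letting $t\to1$, upper
semi-continuity gives $f(x)\ge g^\circ(x)$. The second claim follows by
symmetry.
\end{pf}

For a log-concave dual pair $(f,g)$, define
\[ f_x(u)=f\Big(\frac{x+u}{\sqrt2}\Big)f\Big(\frac{x-u}{\sqrt2}\Big),
\qquad F(x)=\int_{\R^n}f_x(u)\,du, \]
and define $g_y$ and $G$ from $g$ in the same way. Multiplying two instances of
(\ref{dual}) gives
\begin{equation}\label{slice}
e^{x\cdot y}f_x(u)\,g_y(v)\le e^{-u\cdot v},\qquad x,y,u,v\in\R^n.
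\end{equation}

\begin{lem}\label{double}
For a log-concave dual pair $(f,g)$, the following statements hold:
\begin{enumerate}
\item[(i)] If $F(x)G(y)>0$, then $(e^{x\cdot y}f_x,g_y)$ is an even dual pair.
\item[(ii)] $(F/M_e,G)$ is a dual pair, even if $(f,g)$ is, and
$P(F/M_e,G)=P(f,g)^2/M_e$.
\end{enumerate}
\end{lem}

\begin{pf}
The functions $f_x$ and $g_y$ are even, log-concave and upper semi-continuous.
If their integrals are positive, they are therefore bounded away from zero near
$o$, and (i) follows from (\ref{slice}).

By (i) and the definition of $M_e$, we have $e^{x\cdot y}F(x)G(y)\le M_e$ for
all $x,y$. Up to scaling, $F$ and $G$ are the self-convolutions of
$f,g\in L^2(\R^n)$. So they are continuous, and they are positive at $o$.
Finally, the map $(x,u)\mapsto(x+u,x-u)/\sqrt2$ is orthogonal, whence
\[ \int e^{z\cdot x}F(x)\,dx=\Big(\int e^{z\cdot x/\sqrt2}f(x)\,dx\Big)^2,
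\qquad \int G\,dy=\Big(\int g\,dy\Big)^2. \]
This proves (ii).
\end{pf}

The inequality in the next theorem is the functional Blaschke--Santal\'o
inequality of \cite{Ball,AKM,Leh1}. Its equality cases will be needed for even
pairs only.

\begin{theorem}\label{core}
We have $M=M_e=(2\pi)^n$. If $(f,g)$ is an extremal pair, then $f=c\,e^{-q}$
with $c>0$ and a positive definite quadratic form $q$.
\end{theorem}

\begin{pf}
Lemma \ref{double} (ii) gives $M^2\le MM_e$. As $M$ is finite, $M=M_e$.

Let $(f,g)$ be any extremal pair. It is log-concave by Lemma \ref{self}, and
$(F/M,G)$ is extremal by Lemma \ref{double} (ii). Hence $F/M=G^\circ$, again by
Lemma \ref{self}. For $x$ with $F(x)>0$, this means that
\[ \sup_{y\in\R^n}e^{x\cdot y}F(x)G(y)=M. \]
Since $F$ and $G$ are continuous, (\ref{decay}) shows that the supremum is
attained at some $y=y(x)$. For this $y$, the even dual pair
$(e^{x\cdot y}f_x,g_y)$ is extremal. A third application of Lemma \ref{self}
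gives $e^{x\cdot y}f_x=(g_y)^\circ$. But (\ref{slice}) says that
$e^{x'\cdot y}f_{x'}\le(g_y)^\circ$ for \emph{every} $x'$. Therefore
\begin{equation}\label{key}
e^{x'\cdot y}f_{x'}(u)\le e^{x\cdot y}f_x(u),\qquad x',u\in\R^n.
\end{equation}
The point is that $y$ does not depend on $u$.

Let $\Omega=\mathrm{int}\,\{f>0\}$. If $a\in\Omega$, then $F(\sqrt2a)>0$, and
(\ref{key}) with $x=u=\sqrt2a$ and $x'=o$ reads
$f(a)^2\le e^{x\cdot y}f(2a)f(o)$. Thus $2\Omega\subseteq\Omega$, and
$o\in\Omega$ gives $\Omega=\R^n$. So $q=-\log(f/f(o))$ is a finite, even, convex
function, and (\ref{key}) is available for all $x$. It states that $y(x)$ is a
subgradient at $x$ of each of the convex functions
\[ x\mapsto q\Big(\frac{x+u}{\sqrt2}\Big)+q\Big(\frac{x-u}{\sqrt2}\Big),
\qquad u\in\R^n. \]
These functions therefore differ by constants. In other words,
$q(a+b)+q(a-b)-2q(a)$ does not depend on $a$. Its value at $a=o$ is $2q(b)$, and
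this is (\ref{par}). Hence $q$ is a quadratic form, positive definite because
$f$ is integrable.

Finally, an extremal pair exists by Lemma \ref{exist}. It has the form
$f(x)=c\,e^{-x\cdot Ax/2}$ and $g(y)=f^\circ(y)=c^{-1}e^{-y\cdot A^{-1}y/2}$ with
$A$ positive definite. Thus $M_e=\int f\int g=(2\pi)^n$.
\end{pf}

\section{Proof of the main results}

We begin with Theorem \ref{T2}. Only its second inequality, with the equality
cases, enters the proof of Theorem \ref{T1}.

\begin{pf}[Proof of Theorem \ref{T2}]
We may assume that $z=o$. The measure $\mu$ from Lemma \ref{rep} is a
probability measure, and $h(\Phi K,\cdot)>0$ by (\ref{conv}). Jensen's
inequality and (\ref{polar}) give
\begin{align*}
\frac{|\Phi^\circ K|}{|B^n|}
&=\int_{\SO}\Big(\int_{\Sph}h(K,\vartheta v)\,d\mu(v)\Big)^{-n}d\vartheta\\
&\le\int_{\Sph}\int_{\SO}h(K,\vartheta v)^{-n}\,d\vartheta\,d\mu(v)
=\frac{|K^\circ|}{|B^n|}.
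\end{align*}
By strict convexity and continuity, equality holds if and only if
$v\mapsto h(K,\vartheta v)$ is constant on $\supp\mu$ for every $\vartheta$.
Lemma \ref{rigid} turns this into the stated condition.

Next, $w(\Phi K)=w(K)$ by (\ref{polar}) and (\ref{conv}). So the first
inequality is Jensen's inequality for the integrals (\ref{polar}) of $\Phi K$,
with equality if and only if $\Phi K$ is a ball centered at $o$. The center is
no restriction. Averaging over the rotations that fix $v$ replaces $\bar e$ by
$(\bar e\cdot v)v$, so
\[ \int_{\SO}h(\Phi K,\vartheta\bar e)\,\vartheta\bar e\,d\vartheta
=\int_{\Sph}(\bar e\cdot v)\,d\mu(v)
 \int_{\SO}h(K,\vartheta\bar e)\,\vartheta\bar e\,d\vartheta=o, \]
and if $\Phi K$ is a ball, the left side is $1/n$ times its center.
\end{pf}

\begin{pf}[Proof of Theorem \ref{T1}]
As $\Phi$ is non-trivial, its measure $\mu$ is non-zero, and we may rescale
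$\Phi$ so that $\Phi B^n=B^n$. Translate $K$ so that its centroid is $o$, and
let $\|\cdot\|_K$ be its gauge. Since $x\cdot y\le\|x\|_K\|y\|_{K^\circ}$, the
functions
\[ f=e^{-\|\cdot\|_K^2/2},\qquad g=e^{-\|\cdot\|_{K^\circ}^2/2} \]
form a dual pair. The formula $f=\int_0^\infty\mathbf 1_{tK}\,te^{-t^2/2}\,dt$
shows that $f$ has centroid $o$ and that $\int f=(2\pi)^{n/2}|K|/|B^n|$. The
integral of $g$ is given by the same expression with $K^\circ$. Theorems
\ref{T2} and \ref{core} now yield
\[ |K||\Phi^\circ K|\le|K||K^\circ|
=\frac{|B^n|^2}{(2\pi)^n}\,P(f,g)\le|B^n|^2. \]

Suppose that equality holds. If $\Phi\ne\Delta$, then $K$ is a ball by Theorem
\ref{T2}. If $\Phi=\Delta$, then $K=-K$ by Theorem \ref{T2}, so $(f,g)$ is an
extremal pair. By Theorem \ref{core}, $\|\cdot\|_K^2$ is a quadratic form, that
is, $K$ is an ellipsoid. Conversely, balls give equality for every $\Phi$. An
ellipsoid $K=AB^n+x$ has $\Delta^\circ K=A^{-\mathrm T}B^n$, and so gives
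equality for $\Phi=\Delta$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{T3}]
Translating $f$ adds a linear function to $\log f^\circ$, which does not affect
(\ref{Psi}). So let $f$ have centroid $o$, and put $g=f^\circ$. By the facts
recalled in Section 2, $(f,g)$ is a dual pair. The inequality of the arithmetic
and geometric means gives
\begin{equation}\label{amgm}
(\Psi_\mu f)^\circ(r\vartheta\bar e)\le\int_{\Sph}g(r\vartheta v)\,d\mu(v).
\end{equation}
Integration against $r^{n-1}dr\,d\vartheta$ yields
$\int(\Psi_\mu f)^\circ\le\int g$, and $\int f\int g\le(2\pi)^n$ by Theorem
\ref{core}.

Suppose that equality holds. Then (\ref{amgm}) is an equality for almost all
$(r,\vartheta)$, and for these $v\mapsto g(r\vartheta v)$ is $\mu$-almost
everywhere constant. For $t>0$, put
\[ H_t(u)=\int_0^tg(ru)\,dr,\qquad u\in\Sph. \]
A ray from $o$ meets the boundary of $\{g>0\}$ at most once, so $H_t$ is
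continuous by dominated convergence. By Fubini's theorem,
$H_t(\vartheta v)=H_t(\vartheta v')$ almost everywhere with respect to
$d\vartheta\,d\mu(v)\,d\mu(v')$. By continuity, this holds for all $\vartheta$
and all $v,v'\in\supp\mu$. Lemma \ref{rigid} shows that $H_t$ is even, and
constant if $\mu\ne\nu$.

Being log-concave and upper semi-continuous with $g(o)>0$, the function $g$ is
left continuous along rays from $o$. Thus $g(tu)$ is the left derivative of
$H_t(u)$ in $t$. Hence $g$ and $f=g^\circ$ are even, and radial if $\mu\ne\nu$.
In particular, $(f,g)$ is an extremal pair, and Theorem \ref{core} gives the
stated form of $f$. Conversely, for such $f$ with $z=o$, formula (\ref{Psi})
gives $(\Psi_\mu f)^\circ=f^\circ$ away from $o$, and
$\int f\int f^\circ=(2\pi)^n$.
\end{pf}

\end{document}
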